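\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Privacy, Secrecy, and Storage with Correlated Measurements of Identifiers:\\ The Rate Region Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Key agreement with a hidden identifier is studied when the noise in the measurements of the encoder, the decoder, and an eavesdropper may be arbitrarily correlated. The key-leakage-storage region has a known single-letter form if the encoder's noise is independent of the other noise components. Without this hypothesis, the region is shown to be uncomputable. No algorithm recognizes the rate triples outside the region, and none approximates the least privacy leakage at a given key rate to within a constant factor and a constant number of bits. There is thus no single-letter or finite-letter characterization with cardinality bounds. The result holds for generated and chosen keys, for weak and strong secrecy, and with unlimited storage. The proof shows that good codes for certain sources must pair up the components of the measurement, and uses the privacy constraint to run a subgroup test on the pairing. If the eavesdropper has no measurement, the region is shown to remain single-letter for every noise correlation.
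\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{secret} key can be tied to a fingerprint or to a physical unclonable function instead of being kept in protected memory. An encoder measures the identifier and stores public helper data, from which a decoder with a second measurement recovers the key. This is the one-way source model of \cite{AC,Maurer}. Since an identifier is hard to replace, the helper data should also reveal little about the identifier itself. The trade-off between key rate and privacy leakage is found in \cite{IW,LHP} for an encoder that sees the identifier without noise.

G\"unl\"u and Kramer \cite{GK} treat a hidden identifier $X$ that the encoder measures as $\Xt$ and the decoder as $Y$. Their Theorems~1 and~2 give the key-leakage-storage regions of the \emph{generated-secret} (GS) and \emph{chosen-secret} (CS) models under two hypotheses: $\Xt-X-Y$ is a Markov chain, and the eavesdropper has no measurement of its own.

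Later work weakens both hypotheses. An eavesdropper measurement $Z$ is added in \cite{GKSC}, where the regions are determined if $\Xt-X-(Y,Z)$ is a Markov chain; see also \cite{YYO}. Correlated noise without $Z$ is considered in \cite{GSK}, where an inner bound is proved tight for degraded and less-noisy channels. The general model, with correlated noise and with $Z$, is posed in \cite{GSP}. That work gives an inner bound, and an outer bound under two conditional less-noisy assumptions.

\subsection{Motivation}
Measurements of one device share their surrounding logic and environment, and an attacker can often measure a biometric identifier. One would therefore like a version of the theorems of \cite{GK} that needs neither hypothesis. Such a version looks plausible, because there is only one public message, and because the GS key-storage trade-off is single-letter for every source if privacy is ignored \cite{CN}. We prove that no computable version exists.

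Undecidability is known for other multi-letter problems, such as network coding \cite{Li}, and recent preprints report it for the quantum capacity \cite{Quantum} and for Gaussian networks \cite{Gauss}. We do not use those results. Our starting point is the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV}, which builds on \cite{MIP}.

\subsection{Models for Identifier Outputs}
All sources are independent and identically distributed (i.i.d.) on finite alphabets. The sources that we construct have rational probabilities, so each is specified by a finite table. We use no memory, feedback, or channel uncertainty, and errors need only vanish asymptotically.

\subsection{Summary of Contributions and Organization}
\begin{itemize}
\item Our main result, Theorem~\ref{th:main}, is that the regions of the general model cannot be computed, even coarsely. This rules out every finite-letter formula with cardinality bounds.
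\item The main tool, Lemma~\ref{lem:rigid}, extracts a matching of source components from an arbitrary code whose rates are close to those of a simple linear code.
\item As a complement, Theorem~\ref{th:noeve} removes the Markov hypothesis from \cite[Theorems 1 and 2]{GK}. Thus either hypothesis of \cite{GK} can be dropped without losing a single-letter formula, but not both.
\end{itemize}

Section~\ref{sec:model} states the results. Section~\ref{sec:source} constructs the sources and reduces Theorem~\ref{th:main} to one achievability statement and one converse. Section~\ref{sec:compare} compares the models. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability proofs and converses, and the Appendix proves Lemma~\ref{lem:rigid}.

\subsection{Notation}
Logarithms have base 2, $H_b$ is the binary entropy function, $\one\{\cdot\}$ is an indicator, and $[1\!:\!N]=\{1,\ldots,N\}$. We write $X^N=X_1\ldots X_N$ and $W_\cI=(W_i)_{i\in\cI}$. The characters of $\mathbb F_2^d$ are $\chi_\ell(a)=(-1)^{\ell\cdot a}$. We say that $Y$ is \emph{more capable} than $Z$ if $I(\Xt;Y)\ge I(\Xt;Z)$ for every input distribution of the channel $P_{YZ|\Xt}$.

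\section{System Models and Rate Regions}\label{sec:model}
\subsection{System Models}
Let $(X^N,\Xt^N,Y^N,Z^N)$ be i.i.d. according to an arbitrary distribution $P=Q_XP_{\Xt YZ|X}$. In the GS model, the encoder maps $\Xt^N$ to a key $S\in\mathcal S$ and helper data $M$. In the CS model, $S$ is uniform and independent of the source, and the encoder maps $(\Xt^N,S)$ to $M$. The decoder computes $\hat S$ from $(Y^N,M)$. Both terminals may use local randomness.

A triple $(R_s,R_l,R_m)$ of nonnegative rates is \emph{achievable} if for each $\delta>0$ some code satisfies
\begin{align}
\Pr[S\ne\hat S]&\le\delta &&(\textit{reliability})\label{eq:rel}\\
I(S;M,Z^N)&\le N\delta &&(\textit{secrecy})\label{eq:sec}\\
I(X^N;M,Z^N)&\le N(R_l+\delta) &&(\textit{privacy})\label{eq:priv}\\
N(R_s-\delta)\le H(S)\le\log|\mathcal S|&\le N(R_s+\delta) &&(\textit{uniformity})\label{eq:unif}\\
H(M)&\le N(R_m+\delta) &&(\textit{storage}).\label{eq:stor}
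\end{align}
The achievable triples form closed sets $\mathcal R_1$ for the GS model and $\mathcal R_2$ for the CS model. \emph{Strong secrecy} means that $N\delta$ in \eqref{eq:sec} is replaced by $\delta$. This is the model of \cite{GSP} without actions. It reduces to that of \cite{GK} if $Z$ is constant and $\Xt-X-Y$ is a Markov chain.

The eavesdropper learns $I(X;Z)$ bits per symbol without any helper data. For either model, the least additional leakage at key rate $R_s$ is
\[
L(R_s)=\inf\{R_l:(R_s,R_l,R_m)\text{ is achievable for some }R_m\}-I(X;Z).
\]

\subsection{Key-leakage-storage Regions}
\begin{theorem}\label{th:main}
The following statements hold for both the GS and the CS model.
\begin{enumerate}
\item[(a)] There is no algorithm that, given a rational distribution $P$ and a rational rate triple, halts if and only if the triple is not achievable.
\item[(b)] Let $c\ge1$ be any integer. There is no algorithm that, given a rational $P$ and a rational $R_s$ with $L(R_s)<\infty$, outputs a rational $\hat L$ with
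\[
L(R_s)/c-c\le\hat L\le c\,L(R_s)+c.
\]
\end{enumerate}
Both statements remain true for sources in which $X$ is a function of $Y$ and $Y$ is more capable than $Z$.
\end{theorem}

By a \emph{finite-letter formula} we mean a finite union of regions of the usual type. Each is a union over auxiliary random variables that are jointly distributed with $k$ source symbols. It is defined by finitely many Markov conditions and non-strict inequalities that are linear, with rational coefficients, in the rates and entropies. The formula, the number $k$, and the cardinalities of the auxiliary random variables may be any computable functions of $P$.

\begin{corollary}\label{cor:formula}
Neither $\mathcal R_1$ nor $\mathcal R_2$ is given for all $P$ by a finite-letter formula.
\end{corollary}
\begin{IEEEproof}
Write each Markov condition as $I(\cdot\,;\cdot|\cdot)\le0$. For a given triple, minimize the largest violation of the inequalities over all test channels. This is the minimum of a computable continuous function on a product of simplices, so it can be computed to any accuracy. It is positive exactly when the triple lies outside the region. Hence non-membership could be recognized, contrary to Theorem~\ref{th:main}(a).
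\end{IEEEproof}

\begin{theorem}\label{th:noeve}
Let $Z$ be constant and $P_{\Xt Y|X}$ be arbitrary. Then $\mathcal R_1$ is the union, over $U$ with $U-\Xt-(X,Y)$ and $|\mathcal U|\le|\widetilde{\mathcal X}|+2$, of the triples with
\[
0\le R_s\le I(U;Y),\qquad R_l\ge\max\{0,I(U;X)-I(U;Y)\},\qquad R_m\ge I(U;\Xt)-I(U;Y).
\]
The region $\mathcal R_2$ is obtained by replacing the last bound with $R_m\ge I(U;\Xt)$.
\end{theorem}

\begin{remark}
Our converses use weak secrecy and allow randomization, while the achievability proofs give strong secrecy and bound $\log|\mathcal M|$. The theorems therefore hold under either secrecy criterion and either measure of storage.
\end{remark}

\section{Identifier Measurements That Run a Subgroup Test}\label{sec:source}
\subsection{Subgroup Tests}
Let $\Sigma$ be a finite set of letters. A \emph{challenge} consists of a finite set $\mathcal W$ of words in the letters and their inverses, and a family $\mathcal D$ of subsets of $\mathcal W$. Given permutations $(\sigma_s)_{s\in\Sigma}$ of a finite set, a word $w$ acts by the composition $\sigma_w$ of its letters, with the first letter applied first. A point $v$ \emph{passes} the challenge if
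\[
\{w\in\mathcal W:\sigma_w(v)=v\}\in\mathcal D.
\]
A \emph{subgroup test} is a finite list of challenges with positive rational probabilities. Its \emph{sofic value} is the supremum, over all finite sets and permutations, of the probability that a uniform point passes a random challenge. We use the following result, which is proved in \cite[Sec.~7]{BCLV} from the main theorem of \cite{BCV}.

\begin{fact}
There is an algorithm that maps each Turing machine to a subgroup test whose sofic value is $1$ if the machine halts and is less than $1$ otherwise.
\end{fact}

We may assume that there is a single challenge $(\mathcal W,\mathcal D)$, and that its words are nonempty, contain no inverses, and repeat no letter. To see this, first merge the challenges by requiring that all are passed, and delete the empty word, which fixes every point. For each $s\in\Sigma$, add a letter $\bar s$ and the word $s\bar s$. Replace each occurrence of $s$ or $s^{-1}$ in an original word by a new letter $y$, and add the word $y\bar s$ or $ys$, respectively. Require all added words to fix the point. If they do so at all but a fraction $\epsilon$ of the points, then $\sigma_y$ agrees with $\sigma_s^{\pm1}$ at all but a fraction $2\epsilon$. The new test thus has sofic value 1 if and only if the old one does.

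\subsection{Cells and Probes}
Fix such a test. A \emph{segment} is a pair $(w,l)$ with $w\in\mathcal W$ and $1\le l\le|w|$. It \emph{carries} the $l$-th letter of $w$, and it has the \emph{successor} $(w,l+1)$ if $l<|w|$. A \emph{label} is a letter or a segment; letters have no successor. Give the labels $g$ distinct positive even weights $\kappa_g$ that decrease along each word, and put $\Theta=4\sum_g\kappa_g$. Each label has two \emph{types} $g^+$ and $g^-$, with costs
\begin{equation}\label{eq:cost}
c(g^+)=\Theta-\kappa_g,\qquad c(g^-)=\kappa_g+1.
\end{equation}
Let $\tau$ be the number of types. For each positive multiple $d$ of 4, we define a source $P_d$ with the parameters
\[
m=2^d,\qquad p=m^{-3/4},\qquad\rho=1-p,\qquad\xi=2^{-m}.
\]
All random choices in the definition are independent.

\emph{Cells}: A source symbol has one cell of each type. Cell $i$ has a uniform content $C_i=(A_i,B_i)\in\mathbb F_2^d\times\{\pm1\}$, and we call $A_i$ its \emph{address}. It also has a uniform \emph{selector} $T_i\in\mathbb F_2^d$ and a uniform \emph{time} $\theta_i\in[0,1]$. Put
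\[
W_i=\big(T_i,\,B_i\chi_{T_i}(A_i)\big),\qquad\cI_t=\{i:\theta_i\le t\},\qquad\cE=\{i:\theta_i>\rho\}.
\]
The cells in $\cE$ are \emph{erased}. Define
\[
Z=(\cE,W_{\cI_\rho}),\qquad Y_0=(\cE,C_\cE).
\]
Thus $Z$ gives one random parity of most cells, and $Y_0$ gives the whole content of the remaining few.

\emph{Probes}: A probe \emph{touches} the cells of certain types and has a cost in $[1\!:\!\Theta-1]$. Its \emph{value} is the sum of the addresses that it touches. The set $\cP$ of probes consists of the following.
\begin{itemize}
\item For each type $\pi$, a \emph{plain} probe that touches $\pi$ and costs $c(\pi)$.
\item For each label $g$, a \emph{chain} probe $O_g$. If $g$ has a successor $h$, it touches $g^-$ and $h^+$ and costs $\kappa_g-\kappa_h$. Otherwise it touches $g^-$ and costs $\kappa_g$.
\item For certain sets $\mathcal F$ of labels, a \emph{root} probe that touches $g^+$ for all $g\in\mathcal F$ and costs $\Theta-1-\sum_{g\in\mathcal F}\kappa_g$. The \emph{main} root probe has $\mathcal F=\{(w,1):w\in\mathcal W\}$. The others have $\mathcal F=\{g,s\}$, where $g$ is a segment and $s$ is the letter it carries.
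\end{itemize}

\emph{Hidden source}: Each probe is switched on with probability $\xi^{\mathrm{cost}}$. No probe is \emph{executed} if any of the following events occurs.
\begin{enumerate}
\item[(B1)] A probe that is on touches an unerased cell, or two such probes touch the same cell.
\item[(B2)] $O_g$ and $O_s$ are both on, where the segment $g$ carries the letter $s$.
\item[(B3)] The main root probe is on and $\{w:O_{(w,|w|)}\text{ is on}\}\in\mathcal D$.
\end{enumerate}
Otherwise all probes that are on are executed. The symbol $X$ is the list of executed probes together with their values.

\emph{Encoder and decoder measurements}: Let $C$ be the contents of all $\tau$ cells. Embed its alphabet $\mathcal C$, which has size $(2m)^\tau$, in a field $\mathbb F$ of size $|\mathcal C|^3$. Let $G$ and $\Lambda$ be uniform on $\mathbb F$, and let $K$ consist of $5\log|\mathcal C|$ uniform bits. Set
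\[
\Xt=(C,G,K),\qquad Y=(Y_0,\,X,\,\Lambda,\,G+\Lambda C,\,K).
\]
The distribution $P_d$ is rational and can be computed from the test and $d$.

Clearly $X$ is a function of $Y$. To see that $Y$ is more capable than $Z$, give $\Xt$ any distribution and write $G=\phi(C)$, where the random function $\phi$ is independent of $C$. For fixed $\phi$, the map $c\mapsto\phi(c)+\lambda c$ is injective for all but at most $|\mathcal C|^2$ values of $\lambda$. Since all cells are erased with probability $p^\tau$, we have
\begin{equation}\label{eq:mc}
I(\Xt;Y)\ge H(G+\Lambda C|\Lambda,\phi)\ge(1-|\mathcal C|^{-1})H(C)\ge(1-p^\tau)H(C)\ge I(\Xt;Z).
\end{equation}

A block of length $N$ has $n=\tau N$ cells $i=(v,\pi)$, where $v\in[1\!:\!N]$ is a \emph{position}. Let $\Pi$ denote all times and switch states. Call a finite random variable $U$ \emph{admissible} if $(U,C^N)$ is independent of $\Pi$ and the selectors. Helper data are always admissible. For such $U$, the pattern $\Pi$ is independent of $U$ given $Z^N$, and also given $(X^N,Z^N)$. Given $(Z^N,\Pi)$, the values of the executed probes are independent and uniform by (B1). Hence
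\begin{equation}\label{eq:leak}
I(U;X^N|Z^N)=I(U;X^N|Z^N,\Pi)=d\,\E[\text{number of executed probes}]-H(X^N|U,Z^N,\Pi).
\end{equation}

\subsection{Two Lemmas}
Consider a matching of some of the $n$ cells. A \emph{circuit} is a minimal nonempty set of probes, each placed at a position, such that no cell is touched twice and every touched cell is matched to a touched cell. Its cost is the sum of the costs of its probes. It is \emph{free} if switching on exactly its probes causes neither (B2) nor (B3) at any position. It is \emph{executed} if all its probes are. By (B1), distinct executed circuits are disjoint.

Permutations $\sigma_g$ of $[1\!:\!N]$, one for each label, define the perfect matching that pairs $(v,g^+)$ with $(\sigma_g(v),g^-)$. The \emph{chain from $(v,g)$} consists of $O_g$ at position $\sigma_g(v)$, followed by the chain from $(\sigma_g(v),h)$ if $g$ has a successor $h$. Its cost is $\kappa_g$. A root probe at $v$ and the chains from $(v,g)$, $g\in\mathcal F$, form a circuit of cost $\Theta-1$. We call such circuits \emph{critical}.

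\begin{lemma}\label{lem:circ}
For the matching defined by $(\sigma_g)$, the following hold.
\begin{enumerate}
\item[(a)] There are at most $2^{|\cP|}N$ circuits, and those that are not critical cost at least $\Theta$.
\item[(b)] The critical circuit at $v$ with $\mathcal F=\{g,s\}$ is free if and only if $\sigma_g(v)\ne\sigma_s(v)$.
\item[(c)] The main critical circuit at $v$ is free if and only if $\{w:\sigma_{(w,|w|)}\circ\cdots\circ\sigma_{(w,1)}(v)=v\}\notin\mathcal D$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
View a circuit as a connected graph on its probes, with each matched pair directed from its plus cell to its minus cell. A probe touches at most one minus cell, and the weights decrease along directed paths. The graph is therefore a tree, whose root is a root probe or the plain probe of a type $g^+$. The branch behind a cell $(v,g^+)$ is either the chain from $(v,g)$, with cost $\kappa_g$, or a possibly empty initial part of this chain followed by a plain probe, with cost $\kappa_g+1$. This gives the cost bound. A circuit is determined by the position of its root and the subset of $\cP$ that it uses, which gives the count.

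The circuit in (b) does not contain the main root probe. Since no word repeats a letter, its only pair of probes that can cause (B2) is $O_g$ at $\sigma_g(v)$ and $O_s$ at $\sigma_s(v)$. The circuit in (c) contains no $O_s$ with $s\in\Sigma$. Its probe $O_{(w,|w|)}$ lies at $v$ exactly when the displayed composition fixes $v$, so (B3) gives (c).
\end{IEEEproof}

Asymptotic notation refers to $d\to\infty$, with the test fixed. A quantity is \emph{negligible} if it is $O(m^{-a})$ for every $a>0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:rigid}
For infinitely many $d$, let a blocklength $N$ and an admissible $U$ be given such that
\begin{gather}
I(U;Z^N)-I(U;Y_0^N)\ge\frac{n}{2m}(1-o(1)),\label{eq:H1}\\
\frac1n\sum_iI(A_i;U,Z^N\,|\,i\in\cE)\quad\text{is negligible.}\label{eq:H2}
\end{gather}
Fix an integer $r\ge3$. Then there are $t=1/r+o(1)$ and a matching of cells outside $\cI_t$, determined by $Q=(U,\cI_t,W_{\cI_t})$, that leaves on average at most $(2/r+o(1))n$ of the $n$ cells unmatched. Moreover, uniformly over all realizations $q$ and all ordered matched pairs $(i,j)$,
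\begin{equation}\label{eq:linked}
H(A_i|A_j,Q=q)=o(d).
\end{equation}
\end{lemma}

\subsection{A Gap in the Privacy-leakage Rate}
For $P_d$ we have $I(\Xt;Y)=(p+8)\tau(d+1)$ and $I(\Xt;Z)=\rho\tau$. Define the rational numbers
\begin{equation}\label{eq:Rd}
R_d=I(\Xt;Y)-I(\Xt;Z)+\frac\tau2\Big(\frac{\rho^2}{m}-p^2(d+1)\Big),\qquad\epsilon_d=d\,4^{|\cP|}\xi^\Theta.
\end{equation}

\begin{theorem}\label{th:gap}
For the source $P_d$ and either model, $L(R_d)$ is finite and the following hold.
\begin{enumerate}
\item[(a)] If the sofic value is $1$, then $(R_d,\,I(X;Z)+\epsilon_d,\,2\log|\widetilde{\mathcal X}|)$ is achievable for every $d$.
\item[(b)] If the sofic value is less than $1$, then $L(R_d)>\xi^{\Theta-1/2}$ for all large $d$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:gap}]
Given a Turing machine, compute its test. We show that either algorithm would recognize the machines that do not halt, which is impossible. Note that $\xi^{\Theta-1/2}/\epsilon_d\to\infty$.

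For (a), compute for each $d$ a rational $R_l$ with $\epsilon_d\le R_l-I(X;Z)\le2\epsilon_d$. Run the algorithm on $P_d$ and $(R_d,R_l,2\log|\widetilde{\mathcal X}|)$, interleaving the runs for all $d$. By Theorem~\ref{th:gap}, some run stops if and only if the machine does not halt.

For (b), let $k=\lceil1/\epsilon_d\rceil$. The region of the $k$-fold product of $P_d$ is $k$ times that of $P_d$, since a code for the product is a code for $P_d$, and a code for $P_d$ can be used $k$ times. The product still has the two properties named in Theorem~\ref{th:main}; see \eqref{eq:tensor}. Run the algorithm on the product with key rate $kR_d$. If the machine halts, then $\hat L\le ck\epsilon_d+c$ for every $d$. If it does not, then $\hat L\to\infty$ while $k\epsilon_d\to1$, so this inequality fails for some $d$.
\end{IEEEproof}

\section{Model Comparisons}\label{sec:compare}
Table~\ref{tab} shows that Theorem~\ref{th:main} needs correlated noise, an eavesdropper measurement, and a privacy constraint together. It does not need a storage constraint.

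\begin{table}[h]
\centering
\caption{Rate regions of the GS model with a hidden source.}\label{tab}
\begin{tabular}{|c|c|c|l|}
\hline
Encoder noise & Measurement $Z$ & Privacy constraint & Region\\\hline
independent & no & yes & single-letter \cite{GK}\\
independent & yes & yes & single-letter \cite{GKSC}\\
correlated & yes & no & single-letter \cite{CN}\\
correlated & no & yes & single-letter (Theorem~\ref{th:noeve})\\
correlated & yes & yes & not computable (Theorem~\ref{th:main})\\\hline
\end{tabular}
\end{table}

The three features interact as follows. The key rate grows if the encoder publishes something that the eavesdropper knows better than the decoder. For $P_d$, the difference of two cells is such a quantity. The eavesdropper already knows one bit of it with probability about $1/m$, whereas the decoder knows it only with probability $m^{-3/2}$. This gain is the same for every pairing of the cells. The privacy leakage, however, counts the circuits of the pairing, so minimizing it is an optimization over finite labeled graphs of unbounded size.

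\section{Achievability Proofs}\label{sec:ach}
The regions displayed in Theorem~\ref{th:noeve} are achievable with strong secrecy for every $P_{\Xt Y|X}$ by \cite[Theorem~1]{GSK}. It remains to prove Theorem~\ref{th:gap}(a) and that $L(R_d)$ is finite.

\subsection{Overview}
The encoder publishes the differences of matched cells. All further helper data are hidden by a one-time pad taken from $K$. The additional privacy leakage is then $d$ bits for each executed circuit.

\subsection{Proof}
Fix permutations $(\sigma_s)_{s\in\Sigma}$ of $[1\!:\!N]$, and put $\sigma_g=\sigma_s$ for each segment $g$ that carries $s$. Let $U$ list $(A_i+A_j,B_iB_j)$ for all pairs $\{i,j\}$ of the resulting matching. We code over many independent blocks of length $N$ and state rates per block.

\emph{Encoding and Decoding}: The encoder stores $U$ for each block. It also computes a Slepian-Wolf index of the sequence of $(C^N,G^N)$, at a rate slightly above $H(C^N,G^N|U,Y^N)\le4N\log|\mathcal C|$. It stores this index after adding equally many bits of the $K$-sequence. The decoder knows $K$, so it recovers the index and then the sequence with vanishing error probability. The key consists of the unused bits of the $K$-sequence and a hash of the recovered sequence, at a rate slightly below $H(C^N,G^N|U,Z^N)$.

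\emph{Secrecy and Uniformity}: The padded index and the unused bits are uniform, mutually independent, and independent of the $(C,G,X,Z)$-sequence. Privacy amplification \cite[Ch.~17]{CK} therefore gives uniformity and strong secrecy.

\emph{Secret-key Rate}: Since $U$ is a function of $C^N$, the key rate per block approaches
\[
NH(K)+H(C^N,G^N|U,Z^N)-H(C^N,G^N|U,Y^N)=N\big(I(\Xt;Y)-I(\Xt;Z)\big)+I(U;Z^N)-I(U;Y^N).
\]
We have $I(U;Y^N)=I(U;Y_0^N)$, because $G$ masks $\Lambda C$ and $X$ is a function of $Y_0$ and the switches. A pair contributes $d+1$ bits to $I(U;Y_0^N)$ if both cells are erased, and nothing otherwise. It contributes one bit to $I(U;Z^N)$ if both cells are unerased and have equal selectors, and nothing otherwise. There are $\tau N/2$ pairs, so the key rate per symbol approaches $R_d$ for any permutations.

\emph{Storage Rate}: The stored data have rate at most $\log|\widetilde{\mathcal X}|$ per symbol. For the CS model, we also store the chosen key padded with the generated key, as in \cite{AC,GK}. This preserves strong secrecy. The added data are independent of everything else that is stored and of the source, so the privacy leakage is unchanged. The storage rate stays below $2\log|\widetilde{\mathcal X}|$. In particular, $L(R_d)<\infty$ for both models.

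\emph{Privacy-leakage Rate}: The leakage per symbol is $I(X;Z)+I(U;X^N|Z^N)/N$. Take one address from each matched pair that has an erased cell. Given $(U,Z^N,\Pi)$, these addresses are independent and uniform, because at most one parity of such a pair is observed and it is masked by a uniform sign. The values of the executed probes are affine functions of these addresses. The linear parts of a set of probes sum to zero exactly when the set is a union of circuits. Thus \eqref{eq:leak} gives
\[
I(U;X^N|Z^N)=d\,\E[\text{number of executed circuits}].
\]

If the sofic value is 1, choose the permutations so that at most $\xi N$ points fail the challenge. By Lemma~\ref{lem:circ}, at most $\xi N$ critical circuits are free, and each is executed with probability at most $\xi^{\Theta-1}$. A circuit that causes (B2) is never executed. One that causes (B3) can be executed only if an additional probe is on at its root position. Every circuit other than the free critical ones is therefore executed with probability at most $|\cP|\xi^\Theta$. We obtain
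\[
\frac1NI(U;X^N|Z^N)\le d\big(1+|\cP|2^{|\cP|}\big)\xi^\Theta\le\epsilon_d,
\]
which proves Theorem~\ref{th:gap}(a).

\section{Converses}\label{sec:conv}
Consider a code for either model that satisfies \eqref{eq:rel}--\eqref{eq:stor}. Then $(M,S)-\Xt^N-(X^N,Y^N,Z^N)$ is a Markov chain. Fano's inequality gives $H(S|M,Y^N)\le N\delta'$, where $\delta'\to0$ as $\delta\to0$, uniformly in $N$. Using \eqref{eq:sec} and \eqref{eq:unif}, we obtain
\begin{equation}\label{eq:key}
N(R_s-2\delta-\delta')\le I(S;Y^N|M)-I(S;Z^N|M).
\end{equation}

\subsection{Converse for Theorem~\ref{th:gap}(b)}
Suppose that $L(R_d)\le\xi^{\Theta-1/2}$ for infinitely many $d$. We show that the sofic value is 1. For each such $d$, take a code of key rate $R_d$ with $2\delta+\delta'\le m^{-2}$ and
\begin{equation}\label{eq:small}
I(M;X^N|Z^N)\le2N\xi^{\Theta-1/2}.
\end{equation}
We first verify the hypotheses of Lemma~\ref{lem:rigid} for $U=M$.

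\emph{Secret-key rate}: Put $V_v=(M,S,Y^{v-1},Z_{v+1}^N)$. The Csisz\'ar sum identity \cite{CK} and \eqref{eq:mc} give
\begin{equation}\label{eq:tensor}
I(\Xt^N;Y^N|M,S)-I(\Xt^N;Z^N|M,S)=\sum_{v=1}^N\big[I(\Xt_v;Y_v|V_v)-I(\Xt_v;Z_v|V_v)\big]\ge0.
\end{equation}
This holds for any distribution of $\Xt^N$, and is the usual proof that being more capable is preserved by products. We have
\begin{align*}
N(R_d-m^{-2})&\overset{(a)}{\le}I(M,S;Y^N)-I(M,S;Z^N)+I(M;Z^N)-I(M;Y^N)\\
&\overset{(b)}{\le}N\big(I(\Xt;Y)-I(\Xt;Z)\big)+I(M;Z^N)-I(M;Y_0^N),
\end{align*}
where $(a)$ is \eqref{eq:key}, and $(b)$ uses \eqref{eq:tensor} and that $Y_0$ is part of $Y$. Since $p^2(d+1)=o(1/m)$, the definition \eqref{eq:Rd} yields \eqref{eq:H1}.

\emph{Privacy-leakage rate}: The executed values are independent given $(Z^N,\Pi)$, so $I(M;X^N|Z^N,\Pi)$ is at least the sum of their individual conditional mutual informations with $M$. With probability at least $p\,\xi^{\Theta-1}/2$, cell $i$ is erased and its plain probe is the only probe that is on at its position. Hence \eqref{eq:leak} gives
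\[
I(M;X^N|Z^N)\ge\tfrac12p\,\xi^{\Theta-1}\sum_iI(A_i;M,Z^N\,|\,i\in\cE).
\]
With \eqref{eq:small} this proves \eqref{eq:H2}, because $\xi^{1/2}/p$ is negligible.

\emph{Counting circuits}: Fix $r\ge3$, and take $Q$ and the matching from Lemma~\ref{lem:rigid}. A matched pair is \emph{proper} if its types are $g^+$ and $g^-$ for some $g$. The proper pairs define partial injections $\sigma_g$ of $[1\!:\!N]$. A pair with types $\pi,\pi'$ is \emph{cheap} if $c(\pi)+c(\pi')\le\Theta-1$; its two plain probes then form a free circuit. Let $\Psi$ count these circuits and the free critical circuits that are made of proper pairs. It is a function of $Q$.

A circuit counted by $\Psi$ has fewer than $\Theta$ probes and touches at most $\tau\Theta$ cells, all outside $\cI_t$. Given $Q$, these cells are erased independently with probability at least $p$ each. For large $d$, the circuit is thus executed with probability at least $p^{\tau\Theta}\xi^{\Theta-1}/2$.

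In such a circuit, each leaf reveals an address. By \eqref{eq:linked}, this determines the matched address up to $o(d)$ bits. The value of the next chain probe then gives another address, and so on up to the root. For a cheap pair, take either probe as the root. Since $\Pi$ is independent of $C^N$ given $Q$, the value of the root has entropy $o(d)\le d/2$ given the other values and any realization of $(Q,\Pi)$. Executed circuits are disjoint, and $Q$ is a function of $(M,Z^N,\Pi)$. Therefore \eqref{eq:leak} gives
\[
I(M;X^N|Z^N)\ge\frac d4\,p^{\tau\Theta}\xi^{\Theta-1}\,\E\Psi.
\]
By \eqref{eq:small}, we have $\E\Psi=o(N)$.

\emph{Recovering the permutations}: Give a cell of type $\pi$ the \emph{excess} $c(\pi)-(\Theta+1)/2$. The excesses are at most $\Theta$ in absolute value and sum to zero over all cells. The weights are distinct, even, and at most $\Theta/4$. By \eqref{eq:cost}, the total excess of a matched pair is therefore zero if the pair is proper, and otherwise is either at least $1$ or at most $-2$. In the last case the pair is cheap. The number of pairs with positive excess is thus at most $2\Theta$ times the number of cheap pairs and unmatched cells.

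Write $\epsilon$ for any quantity of the form $O(1/r)+o(1)$, where the implied constant depends only on the test. We can now fix a realization of $Q$ for which $\Psi\le\epsilon N$ and all but $\epsilon N$ cells lie in proper pairs. Extend each $\sigma_g$ to a permutation. A cell lies in a bounded number of critical circuits of these permutations, so all but $\epsilon N$ of them use only proper pairs of the original matching. Hence at most $\epsilon N$ critical circuits are free.

By Lemma~\ref{lem:circ}(b), the permutation of each segment agrees with that of its letter at all but $\epsilon N$ points. By Lemma~\ref{lem:circ}(c), all but $\epsilon N$ points then pass the challenge under $(\sigma_s)_{s\in\Sigma}$. Letting $d\to\infty$ and then $r\to\infty$ shows that the sofic value is 1. This proves Theorem~\ref{th:gap}(b).

\subsection{Converse for Theorem~\ref{th:noeve}}
The converses in \cite{GK,GSK} use the auxiliary random variable $(M,S,X^{v-1})$. We instead take $U_v=(M,S,Y^{v-1},X_{v+1}^N)$, so that $U_v-\Xt_v-(X_v,Y_v)$ is a Markov chain. Let $U$ consist of a uniform position $v$ and $U_v$.

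\emph{Secret-key rate}: By \eqref{eq:key}, we have $N(R_s-2\delta-\delta')\le I(M,S;Y^N)\le NI(U;Y)$.

\emph{Privacy-leakage rate}: We have
\begin{align*}
I(M;X^N)+N\delta'&\overset{(a)}{\ge}I(M,S;X^N)-I(M,S;Y^N)\\
&=\sum_v\big[I(M,S,X_{v+1}^N;X_v)-I(M,S,Y^{v-1};Y_v)\big]\overset{(b)}{=}N\big(I(U;X)-I(U;Y)\big),
\end{align*}
where $(a)$ uses $I(S;X^N|M)\le H(S|M)\le I(S;Y^N|M)+N\delta'$, and $(b)$ is the Csisz\'ar sum identity.

\emph{Storage rate}: The Markov chain and the i.i.d. property give
\[
I(M,S;\Xt^N|Y^N)=\sum_vI(M,S,Y^{v-1},Y_{v+1}^N,\Xt_{v+1}^N,X_{v+1}^N;\Xt_v,X_v|Y_v)\ge NI(U;\Xt|Y).
\]
The left side is at most $H(M)+N\delta'$. Also $I(U;\Xt|Y)=I(U;\Xt)-I(U;Y)$. The cardinality bound follows from the support lemma as in \cite[App.~A]{GK}, and letting $\delta\to0$ settles the GS model.

For the CS model, $S$ is independent of $\Xt^N$, so
\[
H(M)\ge I(M,S;\Xt^N)=I(M,S;Y^N)+I(M,S;\Xt^N|Y^N).
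\]
In the limit, $R_m\ge R_s+I(U;\Xt|Y)$. Now erase $U$ independently, with the probability that reduces $I(U;Y)$ to $R_s$. This multiplies all mutual informations with $U$ by one factor in $[0,1]$. The leakage bound is preserved, and the new variable satisfies $I(U;\Xt)\le R_m$.

\section{Conclusion}
The single-letter regions of \cite{GK} extend to correlated noise and, by \cite{GKSC}, to an eavesdropper with a measurement. We showed that with both features the regions cannot be computed or approximated. Computable characterizations must therefore be restricted to special classes of sources, and requiring the decoder to be more capable than the eavesdropper is not enough. The alphabets in our reduction grow with the Turing machine and with $d$. We do not know whether a single fixed source has an uncomputable region.

\appendices
\section{Proof of Lemma~\ref{lem:rigid}}
We study what is known about one cell as the parities of the other cells arrive in the order of their times. This knowledge can grow at most linearly, and \eqref{eq:H1} forces equality. Equality in turn forces all the knowledge to come from one other cell. Step~1 is an area identity as in \cite{AKB}, and Step~2 is related to the decoupling by sparse observations in \cite{Montanari}. Step~3 proves a variant of the theorem of Friedgut, Kalai, and Naor \cite{FKN}, after a spectral computation like that in \cite{ADFS}.

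All information quantities are conditioned on the times. The symbol $\E$ includes an average over an independent uniform cell $i$, and we often omit this index. A \emph{layer} is the set of cells whose times lie in a given subinterval of $[0,\rho]$. Our estimates are uniform in the interval.

For a set $\cI$ of cells and $a\in\mathbb F_2^d$, define
\[
\nu_i^\cI(a)=m\Pr[A_i=a\,|\,U,W_{\cI\setminus i}],\qquad f_i^\cI(a)=m\,\E[B_i\one\{A_i=a\}\,|\,U,W_{\cI\setminus i}].
\]
These functions do not depend on $\theta_i$. Inner products and norms refer to the uniform measure on $\mathbb F_2^d$. The Fourier coefficient $\hat f_i^\cI(\ell)=\langle f_i^\cI,\chi_\ell\rangle$ is the conditional mean of $B_i\chi_\ell(A_i)$. Put
\[
h_i^\cI=\max_\ell|\hat f_i^\cI(\ell)|\le\min\{1,\|f_i^\cI\|\}.
\]
For a layer $\cI$, \eqref{eq:H2} and Pinsker's inequality show that $\E\max_a|\nu^\cI(a)-1|$ is negligible. Since $|f^\cI|\le\nu^\cI\le m$, the function $f^\cI$ differs from its truncation $\bar f^\cI$ to $[-1,1]$ by an amount all of whose moments are negligible.

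The function $\varphi(x)=1-H_b((1+x)/2)$ is a power series in $x^2$ with nonnegative coefficients. They sum to 1, and the first is $1/(2\ln2)<3/4$. Thus
\begin{equation}\label{eq:phi}
\frac{x^2}{2\ln2}\le\varphi(x)\le\frac34x^2+\frac14x^4,\qquad|x|\le1.
\end{equation}

\subsection*{Step 1: An Area Identity}
For $t\in[0,\rho]$, let
\[
k(t)=\frac mn\sum_iI(W_i;U,W_{\cI_t\setminus i})=\E\sum_\ell\varphi\big(\hat f^{\cI_t}(\ell)\big),\qquad e(t)=\E\|f^{\cI_t}\|^2.
\]
The $W_i$ are independent. Differentiating with respect to the inclusion probability of each cell gives
\begin{equation}\label{eq:area}
I(U;Z^N)=\frac nm\int_0^\rho k(t)\,dt,\qquad k'(t)=\frac mn\sum_{i\ne j}I(W_i;W_j|U,W_{\cI_t\setminus\{i,j\}})\ge0.
\end{equation}
By \eqref{eq:phi} and Parseval's identity,
\begin{equation}\label{eq:ke}
k(t)\le e(t)-\tfrac14\E\big[\|f^{\cI_t}\|^2\big(1-(h^{\cI_t})^2\big)\big].
\end{equation}
Since $e(t)\le1+o(1)$, \eqref{eq:H1} and \eqref{eq:area} give, for large $d$,
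\begin{equation}\label{eq:tot}
I(U;Y_0^N)\le I(U;Z^N)\le2n/m.
\end{equation}

\subsection*{Step 2: Orthogonality and Linear Growth}
We claim that, for layers $\cI,\cI'$ of disjoint intervals and for $t\le\rho$,
\begin{equation}\label{eq:two}
\E\langle f^\cI,f^{\cI'}\rangle=o(1),\qquad e(t)\le t+o(1).
\end{equation}
Let $\mu=m^{-7/8}$, so that $1/m=o(\mu)$ and $\mu=o(p)$. Put $\cB_x=\{j:\rho<\theta_j\le\rho+x\}$ for $x\le\mu$, and $\cB=\cB_\mu$. Draw independent uniform $\alpha_j\in\mathbb F_2^d$ and condition on them as well. Fix a layer $\cI$ and $\epsilon\in(0,1]$. Given $(U,W_\cI)$, use fresh randomness to draw independent signs $V_j$, $j\in\cB$, with means $\epsilon\bar f_j^\cI(\alpha_j)$. We first show that
\begin{equation}\label{eq:sketch}
H(V_\cB|U)\ge\mu n(1-o(1)).
\end{equation}

By \eqref{eq:tot}, we have $I(C_{\cE\setminus\cB};U,V_{\cB_x})\le2n/m+\mu n\le2\mu n$. The contents are independent. Hence the average over $j$ of $I(C_j;U,V_{\cB_x\setminus j})$, given $j\in\cE\setminus\cB$, is at most $2\mu/(p-\mu)=o(1)$. The joint law of these variables is the same for all $\theta_j>\rho$ and all $\alpha_j$, so the bound also holds given $\theta_j=\rho+x$.

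Since $C_j-(U,W_\cI)-V_\cB$ is a Markov chain, the conditional mean of $V_j$ given $(U,V_{\cB_x\setminus j})$ is
\[
\epsilon m\,\E[B_j\one\{A_j=\alpha_j\}\,|\,U,V_{\cB_x\setminus j}],
\]
up to an error that is negligible on average. Averaged over $\alpha_j$, its absolute value is at most the $\ell_1$-distance of the conditional law of $C_j$ from the uniform law. This is $o(1)$ on average by Pinsker's inequality. The chain rule in the order of the times now gives \eqref{eq:sketch}.

For the first claim in \eqref{eq:two}, take $\epsilon=1$. By the independence of the $W_i$,
\[
I(V_\cB;W_{\cI'}|U)\le I(W_\cI;W_{\cI'}|U)\le I(W_\cI;U|W_{\cI'})\le I(U;Z^N)=o(\mu n).
\]
With \eqref{eq:sketch}, the average of $H(V_j|U,W_{\cI'})$ over $j\in\cB$ is $1-o(1)$. So $\E[V_j|U,W_{\cI'}]$ is $o(1)$ in mean square, and the average of $V_j\bar f_j^{\cI'}(\alpha_j)$ is $o(1)$. This average equals $\E\langle\bar f^\cI,\bar f^{\cI'}\rangle$.

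For the second claim, take $\cI=\cI_\rho$. Given $\cI_\rho$, the set $\cI_t$ retains each cell with probability $t/\rho$, independently of $U$, $V_\cB$, and the $W_i$. Shearer's inequality for the independent variables $W_i$ therefore gives
\[
I(U,V_\cB;W_{\cI_t})\le\frac t\rho\,I(U,V_\cB;W_{\cI_\rho})\le\frac{2n}{m}+\frac t\rho\,\mu n\,\varphi(\epsilon).
\]
The left side is at least $H(V_\cB|U)-H(V_\cB|U,W_{\cI_t})$. The conditional mean of $V_j$ given $(U,W_{\cI_t})$ is $\epsilon f_j^{\cI_t}(\alpha_j)$, up to a negligible error. By \eqref{eq:sketch}, subadditivity, and \eqref{eq:phi}, the left side is thus at least $\mu n(\epsilon^2e(t)/(2\ln2)-o(1))$. Letting $d\to\infty$ and then $\epsilon\to0$ completes the proof of \eqref{eq:two}.

\subsection*{Step 3: One Cell Is Decisive}
The function $k$ is nondecreasing and $k(t)\le e(t)\le t+o(1)$. Its integral is at least $1/2-o(1)$ by \eqref{eq:H1}. Hence $k(t)=t+o(1)$ and $e(t)=t+o(1)$, uniformly on $[0,\rho]$. Write $f=f^{\cI_t}$ and $h=h^{\cI_t}$. We have $h\le\|f\|$, and $\|f\|\le1$ up to a negligible error. So \eqref{eq:ke} gives
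\begin{equation}\label{eq:bool}
\E[\|f\|^2(1-h^2)]=o(1),\qquad\E[h(1-h)]=o(1),\qquad\E h=t+o(1).
\end{equation}
By the mean value theorem on a slowly shrinking interval that ends at $\rho/r$, we can fix $t$ with
\begin{equation}\label{eq:t}
t\le\rho/r,\qquad t=1/r+o(1),\qquad k'(t)\le1+o(1).
\end{equation}
Let $\cI^1=\cI_t,\cI^2,\ldots,\cI^r$ be the layers of consecutive intervals of length $t$. Each $f^{\cI^b}$ is a conditional expectation of $f^{\cI_\rho}$, so \eqref{eq:two} gives
\[
\E\Big\|f^{\cI_\rho}-\sum_bf^{\cI^b}\Big\|^2=e(\rho)-re(t)+o(1)=o(1).
\]
By the triangle inequality and \eqref{eq:bool} at time $\rho$, we have $\sum_bh^{\cI^b}\ge1-o(1)$ with probability $1-o(1)$. This sum is bounded and has mean $1+o(1)$. Therefore
\begin{equation}\label{eq:sum}
\E\Big(\sum_bh^{\cI^b}-1\Big)^2=o(1).
\end{equation}

Condition on $\omega=(i,U,C^N)$, which leaves the times and selectors i.i.d. Then $h^{\cI^b}=F(\zeta^b)$ for one function $F=F_\omega$. Here, for $j\ne i$, we set $\zeta_j^b=T_j$ if $j\in\cI^b$ and $\zeta_j^b=*$ otherwise. Choose an orthonormal basis for the functions of one coordinate that consists of the constant 1, the function
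\[
\psi=\frac{\one\{\zeta_j\ne*\}-t}{\sqrt{t(1-t)}},
\]
and functions with mean zero that vanish at $*$. Between two different layers, $\psi$ has correlation $-\beta$ with itself, where $\beta=t/(1-t)\le1/(r-1)$. All other correlations of nonconstant basis functions vanish.

Expand $F$ in the product basis. In the variance of $\sum_bF(\zeta^b)$, the squared coefficient of a product of $u\ge1$ factors $\psi$ has weight $r(1+(r-1)(-\beta)^u)$. Every other nonconstant basis function has weight $r$. The weights are nonnegative, and they are at least $3r/4$ except when $u=1$.

By \eqref{eq:bool} and \eqref{eq:sum}, the following hold for all $\omega$ outside a set of probability $o(1)$. The mean of $F$ is $t+o(1)$, the mean of $F(1-F)$ is $o(1)$, and $F$ is within $o(1)$ in mean square of a function
\[
\Phi=t+\sum_{j\ne i}\gamma_j\big(\one\{j\in\cI_t\}-t\big).
\]
Comparing variances gives $\sum_j\gamma_j^2=1+o(1)$. All moments of $\Phi$ are then bounded by Hoeffding's inequality, so $\Phi^2-\Phi\to0$ in mean square. The part of degree two of $\Phi^2-\Phi$ has squared norm $4t^2(1-t)^2\sum_{j<j'}\gamma_j^2\gamma_{j'}^2$. It follows that $\gamma_J^2=1+o(1)$ for one cell $J=J(\omega)\ne i$. Moreover $\gamma_J>0$, because $F\ge0$ and $2t-1\le-1/3$. Choosing $J\ne i$ arbitrarily for the remaining $\omega$, we obtain
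\begin{equation}\label{eq:dict}
\E\big(h^{\cI_t}-\one\{J\in\cI_t\}\big)^2=o(1).
\end{equation}

The pair $(i,J)$ is independent of the times and selectors, so the event $\Omega=\{i,J\notin\cI_t\}$ has probability $(1-t)^2$. Also, $\cI_t\cup J$ has the law of $\cI_t$ given $J\in\cI_t$. By \eqref{eq:bool} and \eqref{eq:dict}, conditionally on $\Omega$ we have
\begin{equation}\label{eq:jump}
\|f_i^{\cI_t}\|\to0\quad\text{and}\quad h_i^{\cI_t\cup J}\to1\quad\text{in probability.}
\end{equation}

\subsection*{Step 4: The Matching}
The cell $J$ depends on $C^N$, and we must identify it from $Q$ alone. Let $D(x\|y)$ be the divergence between two signs with means $x$ and $y$. For distinct $i,j\notin\cI_t$, put
\[
\Delta_{ij}=\sum_\ell D\big(\hat f_i^{\cI_t\cup j}(\ell)\,\big\|\,\hat f_i^{\cI_t}(\ell)\big),\qquad D_{ij}=\E[\Delta_{ij}|Q],
\]
and set both to zero for other pairs. On $\{Q=q\}$ we have $D_{ij}=mI(W_i;W_j|Q=q)$, so $D_{ij}=D_{ji}$. By \eqref{eq:area} and \eqref{eq:t},
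\begin{equation}\label{eq:budget}
\E\sum_jD_{ij}=(1-t)^2k'(t)\le(1-t)^2+o(1).
\end{equation}

Call $j\notin\cI_t$ \emph{fresh} if $\|f_j^{\cI_t}\|\le\eta$ and $\max_a|\nu_j^{\cI_t}(a)-1|\le\eta$. This property is determined by $Q$. Let $\eta\to0$ slowly. By \eqref{eq:jump}, with probability $1-o(1)$ given $\Omega$, the cell $i$ is fresh and $\Delta_{iJ}\ge1-o(1)$. Fresh cells $i$ thus contribute at least $(1-t)^2-o(1)$ to \eqref{eq:budget}, and the other cells contribute $o(1)$. By the symmetry of $D_{ij}$,
\[
\E\sum_{j\text{ not fresh}}\Delta_{ij}=o(1).
\]
Hence $J$ is also fresh with probability $1-o(1)$ given $\Omega$.

For distinct fresh cells $i,j$, define the functions of $Q$
\[
\Gamma_{ij}(\ell,\ell')=\E[B_i\chi_\ell(A_i)B_j\chi_{\ell'}(A_j)\,|\,Q],\qquad\lambda_{ij}=\frac1m\sum_{\ell'}\max_\ell|\Gamma_{ij}(\ell,\ell')|.
\]
If $W_j=(\ell',b)$, then Bayes' rule gives
\begin{equation}\label{eq:bayes}
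\hat f_i^{\cI_t\cup j}(\ell)=\frac{\hat f_i^{\cI_t}(\ell)+b\,\Gamma_{ij}(\ell,\ell')}{1+b\,\hat f_j^{\cI_t}(\ell')}=b\,\Gamma_{ij}(\ell,\ell')+O(\eta).
\end{equation}
On $\Omega$, the selector $T_J$ is uniform and independent of $(i,J,Q)$. By \eqref{eq:jump} and \eqref{eq:bayes}, we have $\lambda_{iJ}\to1$ in probability given $\Omega$.

Call $\{i,j\}$ a \emph{link} if both cells are fresh and $\max\{\lambda_{ij},\lambda_{ji}\}\ge1-\eta'$, where $\eta'\to0$ slowly. The random cell $i$ then lies in a link with probability at least $(1-t)^2-o(1)$. On the other hand, \eqref{eq:bayes} shows that every link has $D_{ij}\ge1-o(1)$. By \eqref{eq:budget}, the expected number of links at $i$ is at most $(1-t)^2+o(1)$. So on average only $o(n)$ links meet another link. Deleting these leaves a matching that is determined by $Q$ and covers on average at least $((1-t)^2-o(1))n\ge(1-2/r-o(1))n$ cells.

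Finally, let $\{i,j\}$ be a link when $Q=q$, and let $P(a,a')$ be the conditional law of $(A_i,A_j)$. We have
\[
(1-\eta')^2\overset{(a)}{\le}\frac1m\sum_{\ell,\ell'}\Gamma_{ij}(\ell,\ell')^2\overset{(b)}{\le}m\sum_{a,a'}P(a,a')^2\overset{(c)}{\le}(1+\eta)\sum_{a'}\max_aP(a,a'),
\]
where $(a)$ is the Cauchy-Schwarz inequality applied to $\lambda_{ij}$ or $\lambda_{ji}$, $(b)$ uses Parseval's identity and $|B_iB_j|=1$, and $(c)$ holds because $j$ is fresh. Thus $A_i$ can be guessed from $A_j$ with error probability $o(1)$. The same holds with $i$ and $j$ exchanged, and Fano's inequality gives \eqref{eq:linked}. \hfill$\blacksquare$

\end{document}
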